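\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\tM}{\tilde{M}}

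\begin{document}

\title[Polarization change and blowing-ups]
{A short proof of the blowing-up description of polarization change for sheaves of general rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_-$ and $H_+$ be polarizations of a smooth projective surface which lie in adjacent chambers. Yamada related the moduli schemes of $H_-$-semistable and $H_+$-semistable sheaves, in any rank, by a chain of blowing-ups of moduli schemes of sheaves with flag. We prove this theorem without obstruction theory. A single lemma on elementary transforms yields the blowing-up, the blowing-down, and the properness of the moduli schemes.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth projective surface $X$ over an algebraically closed field $k$ of characteristic zero, and a class $\cc=(r,c_1,c_2)\in\ZZ_{>0}\times\NS(X)\times\ZZ$. For a polarization $H$, write $M(H,\cc)$ for the coarse moduli scheme of Gieseker $H$-semistable sheaves of type $\cc$, and $M^s(H,\cc)$ for its stable locus. Suppose that $H_-$ and $H_+$ lie in adjacent chambers of type $\cc$ in the sense of \cite[Definition 2.1]{Yos}. Yamada \cite{Ya2} compared their moduli schemes through a diagram
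\begin{equation}\label{eq:main}
\vcenter{\xymatrix@C=1.1em{
 & \tM_0 \ar[dl]_{p_0} \ar[dr]^{q_0} & & \cdots \ar[dl]_{p_1} & \tM_{J-1} \ar[dr]^{q_{J-1}} & \\
 M(\Delta_0,\cc) \ar[d]^{h} & & M(\Delta_1,\cc) & & & M(\Delta_J,\cc) \ar[d]^{h} \\
 M(H_-,\cc) & & & & & M(H_+,\cc).}}
\end{equation}
The middle row parametrizes sheaves with flag (SFs). These are sheaves $E$ with a full flag in $H^0(E)$, and their stability depends on a parameter $\Delta$. The class $\cc$ is first twisted by a sufficiently ample line bundle, which does not alter $M(H_\pm,\cc)$.

\begin{thm}[Yamada]\label{thm:main}
There is a diagram \eqref{eq:main} with the following properties.
\begin{enumerate}
\item[(i)] $M(\Delta_i,\cc)$ is projective, and it is a fine moduli scheme of $\Delta_i$-stable SFs of type $\cc$. Every $\Delta_i$-semistable SF of type $\cc$ is stable.
\item[(ii)] The morphism $p_i$ $($resp.\ $q_i)$ is the blowing-up along the closed subscheme which represents the functor of $\Delta_{i+1}$-destabilizers $($resp.\ $\Delta_i$-destabilizers$)$. They have the same exceptional divisor. Up to a line bundle from $\tM_i$, the pull-backs of the two universal families differ by an elementary transform along this divisor.
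\item[(iii)] The morphisms $h$ forget the flag. Over $M^s(H_\pm,\cc)$ they are bundles of full flag varieties, locally trivial in the \'etale topology.
\end{enumerate}
\end{thm}

We prove (i) for every parameter off the walls, and (ii) for every crossing of a single wall. Nothing is assumed about the singularities of the moduli schemes or of the centers, which may be nonreduced.

The proof in \cite{Ya2} develops a deformation theory of SFs. It then builds a relative obstruction theory for the center, using derived categories, duality and filtered injective resolutions, and it concludes by adapting two sections of the rank-two paper \cite{Ya1}. We replace all of this by Lemma \ref{lem:key}. Let a family be transformed along a flat quotient over a Cartier divisor $D$ with ideal $I$. The lemma says that the new fiber at $t\in D$ splits exactly when the quotient extends to the thickening of $D$ with ideal $\mm_tI$. Applied to the universal family, it produces $q_i$. Applied to the transformed family, it shows that $q_i$ is a blowing-up. Applied over a curve, it shows that the moduli schemes are proper. Thanks to the last application, their construction needs only the implication from stability to GIT stability, and no study of the boundary of a Quot-scheme.

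We now describe the earlier work on which we draw. Matsuki and Wentworth \cite{MW} connected the two moduli schemes by flips coming from variation of GIT quotients \cite{Th2}; see \cite{GRT} for higher dimensions. The method of transforming a universal family on a blowing-up, and then transforming it back, appears in \cite{Th1}, \cite{EG} and \cite{FQ} for smooth centers and in \cite{Ya1} for arbitrary ones. The closest antecedent of Lemma \ref{lem:key} is \cite[Lemma 3.1]{Ya1}, which relates splitting in rank two to a lifting problem over an Artinian ring. Our choice of thickening lets us identify splittings with liftings directly. The idea that full flags make every wall behave as in rank two is due to Mochizuki \cite{Mo} and Yamada \cite{Ya2}, and Proposition \ref{prop:wall} is a streamlined form of \cite[Proposition 2.6 and Corollary 2.7]{Ya2}. The GIT set-up follows \cite{Si} and \cite{Ya2}, and proving properness separately follows \cite{AK}. Our properness argument is a variant of Langton's \cite{La} in which one first lifts the destabilizing object as far as possible, as in \cite{He} and \cite{Li}.

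No result of \cite{Ya1} or \cite{Ya2} is used below. We do not revisit two side results of \cite{Ya2} that Theorem \ref{thm:main} does not need: the coarse moduli schemes for parameters on walls, and the estimate for the codimension of the centers.

Section \ref{s:SF} treats the stability of SFs and its walls. Section \ref{s:moduli} contains the lemma on elementary transforms and the construction of the moduli schemes. The centers are defined in Section \ref{s:center}, and Theorem \ref{thm:main} is proved in Section \ref{s:blowup}.

\begin{notation}
Schemes are of finite type over $k$, points are closed points, and sheaves are coherent. For a scheme $T$, we write $\pi:X\times T\to T$ for the projection and $\mm_t$ for the ideal sheaf of a point $t$. Polynomials in $l$ are ordered by their values at $l\gg0$.
\end{notation}

\section{Sheaves with flag and their walls}\label{s:SF}

Fix a very ample line bundle $\OO(1)$, a line bundle $L$ and an effective divisor $C$ on $X$. Put $\mu(F)=c_1(F)\cdot\OO(1)/\rk F$. Let $\cS$ be the set of torsion-free $\mu$-semistable sheaves of type $\cc$; we may suppose it is nonempty. By \cite[Theorem 3.3.7 and Lemma 1.7.9]{HL}:
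\begin{enumerate}
\item[(B)] $\cS$ is bounded. For each $b$, so is the set of saturated subsheaves $F\subset E\in\cS$ with $\mu(F)\ge\mu(E)-b$.
\end{enumerate}
After twisting $\cc$ by a power of $\OO(1)$, we can therefore assume:
\begin{enumerate}
\item[(O)] The members of $\cS$, and their saturated subsheaves of the same slope, are globally generated and have no higher cohomology.
\end{enumerate}
Let $n$ be the common value of $h^0(E)$ for $E\in\cS$.

\begin{defn}
Let $\cA$ be the category whose objects $\EE=(E,\Gamma_\bullet)$ consist of a sheaf $E$ on $X$ and linear maps of finite-dimensional vector spaces
\[ \Gamma_1\to\Gamma_2\to\dots\to\Gamma_n\to H^0(E). \]
It is abelian, with kernels and cokernels taken term by term. An object is a \emph{SF} if all these maps are injective. Its \emph{numerical type} consists of the rank and Chern classes of $E$ and the numbers $\dim\Gamma_i$. It is \emph{of type $\cc$} if $E$ is of type $\cc$ and $\dim\Gamma_i=i$ for all $i$. It is \emph{admissible} if it is a SF of type $\cc$ with $E\in\cS$.
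\end{defn}

A \emph{parameter} is an element $\Delta=(a,\delta_1,\dots,\delta_n)$ of $\QQ^{n+1}$ with $0<a<1$ and all $\delta_i>0$. For $\FF=(F,\Gamma'_\bullet)\in\cA$ define polynomials in $l$ by
\begin{align*}
\chi_\Delta(\FF)&=(1-a)\chi(F\otimes L(-C)(l))+a\chi(F\otimes L(l))+\sum_i\delta_i\dim\Gamma'_i,\\
\theta_\Delta(\FF)&=\chi_\Delta(\FF)-\frac{\rk F}{r}\,\chi_\Delta(\EE),
\end{align*}
where $\EE$ is any object of type $\cc$. The function $\theta_\Delta$ is additive on exact sequences, is affine in $\Delta$, and depends only on the numerical type. It is positive on nonzero objects of rank zero. If $\rk F>0$, then $\theta_\Delta(\FF)$ has degree at most one, and its coefficient of $l$ is $(\mu(F)-\mu(E))\rk F$.

\begin{defn}
An object $\EE$ of type $\cc$ is \emph{$\Delta$-stable} (resp.\ \emph{$\Delta$-semistable}) if $\theta_\Delta(\FF)<0$ (resp.\ $\le0$) for all subobjects $0\ne\FF\subsetneq\EE$.
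\end{defn}

A semistable object has no nonzero subobject of rank zero, so it is a SF with $E$ torsion-free. The coefficient of $l$ then shows that it is admissible. Thus our notion agrees with that of \cite{Ya2}. A nonzero endomorphism of a stable SF has $\theta_\Delta=0$ on its kernel and image, and so is invertible. Hence the only endomorphisms of a stable SF are the scalars.

Let $\EE$ be admissible. A subobject $\FF=(F,\Gamma'_\bullet)$ is \emph{saturated} if $E/F$ is torsion-free and $\Gamma'_i=\Gamma_i\cap H^0(F)$ for all $i$. It is \emph{critical} if moreover $0\ne F\ne E$ and $\mu(F)=\mu(E)$. Saturating a nonsaturated subobject preserves its rank and strictly increases $\theta_\Delta$. So the (semi)stability of $\EE$ can be tested on critical subobjects. By (B), the critical subobjects of all admissible SFs have only finitely many numerical types.

For a critical $\FF$ of rank $s$, let $A(\FF)=\{j\mid\Gamma'_j\neq\Gamma'_{j-1}\}$, where $\Gamma'_0=0$. This set has $h^0(F)$ elements, and $0<h^0(F)<n$ by (O). In the coordinates $a$ and $\epsilon_j=\delta_j+\dots+\delta_n$ we have
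\begin{equation}\label{eq:wall}
\theta_\Delta(\FF)=(\text{an affine function of }a)+\sum_{j\in A(\FF)}\epsilon_j-\frac sr\sum_{j=1}^n\epsilon_j .
\end{equation}
This is a nonconstant affine function of $\Delta$ with values in $\QQ$. Its zero hyperplane is called a \emph{wall}, and there are finitely many walls. A parameter is \emph{generic} if it lies on no wall. For a generic parameter, semistability implies stability.

Now let $\Delta_-$ and $\Delta_+$ be generic, and suppose that the segment joining them meets exactly one wall, at the point $\Delta_*$. We say that $\Delta_\pm$ are \emph{adjacent}, and we write $\theta_-,\theta_*,\theta_+$ for the three functions. For a critical $\FF$, the function \eqref{eq:wall} either has a constant nonzero sign on the segment, or vanishes at $\Delta_*$ and changes sign there. Hence a $\Delta_\pm$-stable SF is $\Delta_*$-semistable.

A \emph{$\Delta_\pm$-destabilizer} of a $\Delta_*$-semistable $\EE$ is a subobject $\FF$ with $\theta_*(\FF)=0<\theta_\pm(\FF)$. By the same dichotomy, $\EE$ is $\Delta_\pm$-stable if and only if it has no $\Delta_\pm$-destabilizer. Every statement below about adjacent parameters remains true with the signs exchanged.

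\begin{prop}\label{prop:wall}
Let $\FF$ be a $\Delta_+$-destabilizer of a $\Delta_*$-semistable SF $\EE$, and put $\GG=\EE/\FF$.
\begin{enumerate}
\item[(i)] $\FF$ is the only $\Delta_+$-destabilizer of $\EE$, and $\Hom(\FF,\GG)=0$.
\item[(ii)] If $0\to\GG\to\EE'\to\FF\to0$ is a nonsplit extension, then $\EE'$ is $\Delta_+$-stable and $\GG$ is a $\Delta_-$-destabilizer of $\EE'$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a nonzero proper subobject of a $\Delta_*$-semistable SF \emph{neutral} if $\theta_*$ vanishes on it. A neutral subobject is critical, since otherwise its saturation would violate semistability.

Suppose that $\FF_1\subset\FF_2$ are neutral, of ranks $s_1$ and $s_2$. They define the same wall, so $\theta_\Delta(\FF_1)=\lambda\theta_\Delta(\FF_2)$ for a constant $\lambda$ and all $\Delta$. As $A(\FF_1)\subset A(\FF_2)$, some index lies in both sets and some index lies in neither. The corresponding coefficients in \eqref{eq:wall} give
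\[ 1-s_1/r=\lambda(1-s_2/r),\qquad s_1/r=\lambda s_2/r. \]
Thus $\lambda=1$ and $s_1=s_2$. Since $\FF_1$ is saturated, $\FF_1=\FF_2$.

Next let $\FF_1\ne\FF_2$ be any two neutral subobjects. The values of $\theta_*$ on $\FF_1\cap\FF_2$ and $\FF_1+\FF_2$ are nonpositive and add up to zero, so both vanish. By the previous paragraph the intersection is zero and the sum is everything. So \emph{distinct neutral subobjects are complementary}.

Complementary subobjects have opposite values of $\theta_+$, which proves the uniqueness in (i). All subobjects of $\FF$ and of $\GG$ have $\theta_*\le0$, so every extension of $\FF$ by $\GG$ is $\Delta_*$-semistable. The graph of any homomorphism $\FF\to\GG$ is a $\Delta_+$-destabilizer of $\FF\oplus\GG$, and uniqueness gives $\Hom(\FF,\GG)=0$.

In (ii) we have $\theta_+(\GG)<0=\theta_*(\GG)<\theta_-(\GG)$. A $\Delta_+$-destabilizer of $\EE'$ would be neutral and different from $\GG$, so it would split the extension.
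\end{proof}

\section{Families and moduli of SFs}\label{s:moduli}

An \emph{object over a scheme $T$} consists of a sheaf $E$ on $X\times T$ and maps $\Gamma_1\to\dots\to\Gamma_n\to\pi_*E$ of sheaves on $T$. Kernels, cokernels, pull-backs and products with ideals of $\OO_T$ are formed term by term, the last map being viewed as $\pi^*\Gamma_n\to E$. A \emph{family} is an object whose terms $E,\Gamma_1,\dots,\Gamma_n$ are all $T$-flat. By (O), a family of admissible SFs is the same as a flat family $E$ of members of $\cS$ with a full flag of subbundles in the vector bundle $\pi_*E$.

Let $\EE$ be a family over $T$, and let $\tau$ be a finite set of numerical types. The subobjects of pull-backs of $\EE$ which have flat quotient and fibers of type in $\tau$ are parametrized by a projective $T$-scheme $\Sub_\tau(\EE)$. Indeed, for each type it is a closed subscheme of the fiber product of a relative Quot-scheme of $E$ and Grassmann bundles of the $\Gamma_i$, defined by compatibility with the maps. The usual description of tangent spaces to Quot-schemes shows that its fiber over $t$ has tangent space $\Hom(\FF,\EE_t/\FF)$ at $\FF$.

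Now let $D\subset T$ be an effective Cartier divisor with ideal $I$, and let
\[ 0\longrightarrow\FF\longrightarrow\EE|_D\longrightarrow\GG\longrightarrow0 \]
be an exact sequence of families over $D$. The \emph{elementary transform} of $\EE$ along $\GG$ is $\EE'=\Ker(\EE\to\GG)$. The terms of $\GG$ have flat dimension at most one over $T$, so $\EE'$ is a family. It equals $\EE$ away from $D$. The inclusions $I\EE'\subset I\EE\subset\EE'$ give an exact sequence of families over $D$,
\begin{equation}\label{eq:new}
0\longrightarrow I\otimes\GG\longrightarrow\EE'|_D\longrightarrow\FF\longrightarrow0 .
\end{equation}
They also show that the transform of $\EE'$ along $\FF$ is $I\EE=I\otimes\EE$.

\begin{lem}\label{lem:key}
For $t\in D$, let $D^t\supset D$ be the closed subscheme of $T$ with ideal $\mm_tI$. Then $\GG$ extends to a $D^t$-flat quotient of $\EE|_{D^t}$ if and only if the fiber $0\to\GG_t\to\EE'_t\to\FF_t\to0$ of \eqref{eq:new} splits.
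\end{lem}

\begin{proof}
Write $\mm=\mm_t$, and let $u$ generate $I$ near $t$. A quotient of $\EE|_{D^t}$ restricting to $\GG$ on $D$ has the form $\EE/\KK$, where
\[ \mm I\EE\subset\KK\qquad\text{and}\qquad\KK+I\EE=\EE'. \]
These conditions force $\mm\EE'=\mm\KK+\mm I\EE\subset\KK$. Conversely, $\mm\EE'$ contains $\mm I\EE$. So such quotients correspond to the subobjects $\overline{\KK}=\KK/\mm\EE'$ of $\EE'_t$ with $\overline{\KK}+\GG_t=\EE'_t$.

The ideal $I/\mm I$ of $D$ in $D^t$ has square zero, and it is one-dimensional with basis $u$. By the local criterion of flatness \cite[Theorem 22.3]{Mat}, $\EE/\KK$ is $D^t$-flat if and only if multiplication by $u$ induces an injection $\GG_t\to\EE/\KK$. This map is the composite
\[ \GG_t\longrightarrow\EE'_t\longrightarrow\EE'_t/\overline{\KK}=\EE'/\KK\subset\EE/\KK , \]
so it is injective if and only if $\overline{\KK}\cap\GG_t=0$. The flat extensions therefore correspond to the complements of $\GG_t$ in $\EE'_t$.
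\end{proof}

For the rest of this section $\Delta$ is generic and $\theta=\theta_\Delta$. Take $m$ so large that $E\otimes L(m)$ and $E\otimes L(-C)(m)$ are globally generated without higher cohomology for all $E\in\cS$, and that $L(-C)(m)$ has a nonzero section. For admissible $\EE$, multiplication by this fixed section and by the equation of $C$ gives inclusions
\[ \Gamma_1\subset\dots\subset\Gamma_n\subset V_0:=H^0(E\otimes L(-C)(m))\subset V:=H^0(E\otimes L(m)). \]
For a subspace $V'\subset V$ put
\[ N(V')=a\dim V'+(1-a)\dim(V'\cap V_0)+\sum_i\delta_i\dim(V'\cap\Gamma_i). \]
In particular $N(V)=\chi_\Delta(\EE)(m)$.

\begin{lem}\label{lem:estimate}
The following holds for $m\gg0$. If $\EE$ is $\Delta$-stable and $0\ne V'\subsetneq V$ generates a subsheaf of rank $s$, then $N(V')<\frac srN(V)$.
\end{lem}

\begin{proof}
The case $s=r$ is clear, since $a>0$. For $s<r$ we may enlarge $V'$ to $H^0(F\otimes L(m))$, where $\FF=(F,\Gamma'_\bullet)\subset\EE$ is saturated of rank $s$. As $E/F$ is torsion-free, $V'\cap V_0=H^0(F\otimes L(-C)(m))$ and $V'\cap\Gamma_i=\Gamma'_i$.

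Put $d=\OO(1)^2$. The Le Potier--Simpson estimate \cite[Theorem 3.3.1]{HL} provides a constant $c$ such that
\[ h^0(G)\le\tfrac d2\,(\rk G)\max\{0,\ \mu(G)/d+c\}^2 \]
for every torsion-free $\mu$-semistable $G$ of rank at most $r$. Suppose first that $\mu(F)\le\mu(E)-b$, with $b>0$. The Harder--Narasimhan factors of $F$ have slope at most $\mu(E)$, and the last one has slope at most $\mu(E)-b$. Put $c'=c+(\mu(E)+L\cdot\OO(1))/d$. For $m\geq b/d-c'$ we get
\[ N(V')\le\tfrac d2\bigl((s-1)(m+c')^2+(m+c'-b/d)^2\bigr)+\sum_i i\delta_i . \]
The right side and $\frac srN(V)$ are polynomials in $m$ with the same leading term. The coefficient of $m$ in the former is $sdc'-b$, while the latter does not involve $b$. So we can fix $b$ such that the assertion holds for all these $F$ when $m\gg0$.

The remaining $F$ form a bounded family by (B). For $m\gg0$ they all satisfy $N(V')-\frac srN(V)=\theta(\FF)(m)$. Only finitely many polynomials $\theta(\FF)$ occur, and each is negative by stability.
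\end{proof}

\begin{prop}\label{prop:moduli}
The functor of families of $\Delta$-stable SFs of type $\cc$, taken up to isomorphism and twisting by line bundles from the base, is represented by a projective scheme $M(\Delta,\cc)$.
\end{prop}

\begin{proof}
\emph{Construction.} Fix $m$ as in Lemma \ref{lem:estimate}, and now regard $V$ as a fixed vector space. In the Quot-scheme of $V\otimes L^{-1}(-m)$, consider the quotients $E\in\cS$ for which $V\to H^0(E\otimes L(m))$ is bijective. They form an open subscheme, as $\mu$-semistability is an open condition \cite{Ma}. In the bundle of full flags of $\pi_*E$ over it, let $U$ be the $\Delta$-stable locus. It is open, being the complement of the image of $\Sub_\tau$, where $\tau$ is the set of critical types with $\theta>0$. The $GL(V)$-orbits in $U$ are the isomorphism classes of stable SFs, and all stabilizers consist of the scalars.

For $l\gg0$ put $B=H^0(\OO(l))$ and $W=H^0(E\otimes L(m+l))$. Grothendieck's embedding $V\otimes B\twoheadrightarrow W$, together with the subspaces $V_0$ and $\Gamma_i$ of $V$, gives an equivariant immersion of $U$ into a product of Grassmannians. Polarize the factors by their Pl\"ucker bundles with the weights $\kappa=N(V)/\dim W$, $1-a$ and $\delta_i$ respectively. For $V'\subset V$ let $W'\subset W$ be the image of $V'\otimes B$, and put
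\[ f(V')=(1-a)\dim(V'\cap V_0)+\sum_i\delta_i\dim(V'\cap\Gamma_i)-\kappa\dim W' . \]
By the Hilbert--Mumford criterion for Grassmannians (\cite[Proposition 4.3]{GIT}, \cite[Lemma 4.4.5]{HL}), a point is $SL(V)$-stable if $f(V')/\dim V'<f(V)/\dim V$ for all $0\ne V'\subsetneq V$. Since $f(V)=-a\dim V$, this condition reads
\begin{equation}\label{eq:HM}
N(V')/N(V)<\dim W'/\dim W .
\end{equation}
If $V'$ generates a subsheaf of rank $s$, then $s$ of its elements define an injection $\OO_X^{\oplus s}\to E\otimes L(m)$. Hence $\dim W'\ge s\dim B$. Moreover $\dim W/\dim B\to r$ as $l\to\infty$, and $N(V')$ takes only finitely many values. So for $l\gg0$, Lemma \ref{lem:estimate} gives \eqref{eq:HM} at every point of $U$.

Thus $U$ is an invariant open subset of the stable locus of its closure, and it has a quasi-projective geometric quotient $M$. The stabilizers in $PGL(V)$ are trivial, so $U\to M$ is a principal $PGL(V)$-bundle by Luna's theorem \cite[Section 4.2]{HL}. The scalars act trivially on $\EE_U\otimes\Gamma_1^\vee$, where $\EE_U$ is the tautological family. This twist therefore descends to a family $\UU$ over $M$. Given a stable family $\EE$ over $T$, local frames of $\pi_*(E\otimes L(m))$ define local maps to $U$. These glue to a morphism $T\to M$, along which $\UU$ pulls back to $\EE\otimes\Gamma_1^\vee$. This construction is inverse to pulling back $\UU$, so $M$ represents the functor.

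\emph{Properness.} Let $T$ be a smooth curve, $t\in T$, and take a stable family over $T\setminus\{t\}$. It suffices to extend it to a stable family near $t$. Langton's theorem \cite{La} says that a torsion-free $\mu$-semistable sheaf over the fraction field of a discrete valuation ring extends flatly with torsion-free $\mu$-semistable special fiber. The flag then extends too, because flag bundles are proper. So there are extensions $\EE$ with $\EE_t$ admissible, which we call \emph{models}.

Suppose that no model is stable at $t$. For a model $\EE$, let $\nu>0$ be the maximum of $\theta(\FF)/\rk\FF$ over the nonzero subobjects of $\EE_t$, and let $s$ be the largest rank of a subobject attaining it. Such a subobject is critical, so only finitely many pairs $(\nu,s)$ occur. Choose a model whose pair is lexicographically least, and let $\tau$ be the type of a subobject realizing this pair.

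The scheme $\Sub_\tau(\EE)$ lies over the single point $t$, so it is annihilated by a power of $\mm_t$. Hence there is a largest $j\ge1$ such that it has a section over the divisor $D=jt$. Let $0\to\FF\to\EE|_D\to\GG\to0$ be such a section, and let $\EE'$ be the transform along $\GG$. Since $D^t=(j+1)t$, Lemma \ref{lem:key} shows that
\[ 0\longrightarrow\GG_t\longrightarrow\EE'_t\longrightarrow\FF_t\longrightarrow0 \]
does not split. As $\FF_t$ is critical, both ends are SFs whose sheaves are torsion-free and $\mu$-semistable of the same slope. So $\EE'$ is a model.

Put $\psi=\theta-\nu\cdot\rk$. By the choice of $(\nu,s)$, we have $\psi(\FF_t)=0$, $\psi\le0$ on subobjects of $\FF_t$, and $\psi<0$ on nonzero subobjects of $\GG_t$. So every subobject $\HH\subset\EE'_t$ has $\psi(\HH)\le0$, and equality forces $\HH$ to embed in $\FF_t$. In that case $\FF_t/\HH\ne0$, because the sequence does not split. Since $\psi(\FF_t/\HH)=0$, this quotient has positive rank, that is, $\rk\HH<s$. Thus the pair of $\EE'$ is smaller than $(\nu,s)$, a contradiction.
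\end{proof}

\section{The subscheme of destabilized SFs}\label{s:center}

Let $\Delta_\pm$ be adjacent, and let $\EE$ be a family of $\Delta_*$-semistable SFs over $T$. A \emph{family of $\Delta_+$-destabilizers} over a $T$-scheme is a subobject of the pull-back of $\EE$ which has flat quotient and whose fibers are $\Delta_+$-destabilizers.

\begin{lem}\label{lem:center}
The functor of families of $\Delta_+$-destabilizers is represented by a closed subscheme $Z_+(\EE)\subset T$. Its points are those $t$ for which $\EE_t$ is not $\Delta_+$-stable.
\end{lem}

\begin{proof}
The functor is represented by $\Sub_\tau(\EE)$, where $\tau$ is the set of critical types with $\theta_*=0<\theta_+$. By Proposition \ref{prop:wall}(i), every nonempty fiber of $\Sub_\tau(\EE)\to T$ is one point with zero tangent space. A projective morphism with such fibers is finite, and is a closed immersion by Nakayama's lemma.
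\end{proof}

By its definition, $Z_+(\EE)$ commutes with base change and is unchanged when $\EE$ is twisted by a line bundle from $T$.

\begin{lem}\label{lem:criterion}
Let $D\subset T$ be an effective Cartier divisor contained in $Z=Z_+(\EE)$ and having the same points. Transform $\EE$ along the restriction to $D$ of the universal quotient over $Z$. Then $D=Z$ as schemes if and only if \eqref{eq:new} is nonsplit at every point of $D$.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:key} and \ref{lem:center}, the sequence splits at $t$ if and only if $D^t\subset Z$, that is, $I_Z\subset\mm_tI$. Since $I_Z\subset I$ and $I$ is invertible, this holds if and only if $I_Z\ne I$ at $t$.
\end{proof}

\section{Construction of the blowing-ups}\label{s:blowup}

For adjacent $\Delta_\pm$, let $\UU_\pm$ be the universal family over $M_\pm=M(\Delta_\pm,\cc)$. Put
\[ P=Z_+(\UU_-)\subset M_-,\qquad P'=Z_-(\UU_+)\subset M_+ . \]

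\begin{prop}\label{prop:blowup}
Let $p:\tM\to M_-$ be the blowing-up along $P$, with exceptional divisor $D$. The elementary transform of $p^*\UU_-$ along the universal quotient over $D$ is a family of $\Delta_+$-stable SFs. The morphism $q:\tM\to M_+$ which it defines is the blowing-up along $P'$, and $q^{-1}(P')=D$ as schemes.
\end{prop}

\begin{proof}
Put $\EE=p^*\UU_-$, so that $Z_+(\EE)=D$. Let $0\to\FF\to\EE|_D\to\GG\to0$ be the universal sequence and $\EE'$ the transform. Away from $D$, the fibers of $\EE'=\EE$ are stable for both parameters. At the points of $D$, the sequence \eqref{eq:new} is nonsplit by Lemma \ref{lem:criterion}, so the fibers of $\EE'$ are $\Delta_+$-stable by Proposition \ref{prop:wall}(ii). This defines $q$.

By the same proposition, \eqref{eq:new} is a family of $\Delta_-$-destabilizers of $\EE'$. So $D$ is contained in $Z_-(\EE')=q^{-1}(P')$ and has the same points. The transform of $\EE'$ along $\FF$ is $I\otimes\EE$. Its fibers are $\Delta_-$-stable, and hence indecomposable. Lemma \ref{lem:criterion}, applied to $\EE'$ with the signs exchanged, now gives $q^{-1}(P')=D$.

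As $q^{-1}(P')$ is a Cartier divisor, $q$ lifts to a morphism $\tM\to\tM'$, where $\tM'$ is the blowing-up of $M_+$ along $P'$. By symmetry there is also a morphism $\tM'\to\tM$. Both restrict to the identity of $M_-\setminus P=M_+\setminus P'$, the moduli scheme of SFs stable for both parameters. In each blowing-up this open subscheme is the complement of an effective Cartier divisor, so it is schematically dense. The schemes being separated, the two morphisms are mutually inverse.
\end{proof}

In \cite{Ya2} the type of a SF is recorded by Hilbert polynomials rather than by Chern classes. By boundedness, the resulting moduli scheme is a finite disjoint union of schemes $M(\Delta,\cc)$. So Propositions \ref{prop:moduli} and \ref{prop:blowup} hold for it as well.

It remains to relate parameters to polarizations. Write $\mu_H$ for the slope with respect to $H$. Chambers of type $\cc$ are open convex cones, unchanged by twisting $\cc$. For sheaves of type $\cc$, $\mu_H$-semistability is constant on each chamber (\cite[Lemma 2.3]{Yos}; see also \cite[Section 4.C]{HL}). By openness, if $E$ is $\mu_H$-semistable for $H$ in a chamber, then a subsheaf $F$ of the same slope has $c_1(F)/\rk F$ numerically equivalent to $c_1(E)/r$. Hence Gieseker (semi)stability is also constant on each chamber, and it is preserved by twisting.

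Take $\OO(1)$ in the closure of the chambers of both $H_-$ and $H_+$. By the last remark, arranging (O) does not change $M(H_\pm,\cc)$.

\begin{lem}\label{lem:ends}
Let $H$ be $H_-$ or $H_+$, and let $j\gg0$. A sheaf $E$ of type $\cc$ is $H$-stable $($resp.\ $H$-semistable$)$ if and only if $E\in\cS$ and
\begin{equation}\label{eq:ends}
\chi(F\otimes H^{j})-\frac{\rk F}{r}\,\chi(E\otimes H^{j})<0\qquad(\text{resp. }\le0)
\end{equation}
for all saturated subsheaves $0\ne F\subsetneq E$ with $\mu(F)=\mu(E)$.
\end{lem}

\begin{proof}
For rational $x>0$, the class $H_x=\OO(1)+xH$ lies in the chamber of $H$, so we may test (semi)stability with $H_x$. Letting $x\to0$ shows that $H$-semistable sheaves belong to $\cS$.

Let $E\in\cS$. A subsheaf with $\mu(F)<\mu(E)$ has $\mu(F)\le\mu(E)-1/r^2$, and $\mu_H$ is bounded above on subsheaves of $E$. So for small $x$, all such $F$ have smaller $H_x$-slope than $E$. For $F$ with $\mu(F)=\mu(E)$, the $H_x$-(semi)stability condition compares the pair $(\mu_H(F),\chi(F)/\rk F)$ lexicographically with the same pair for $E$. By Riemann--Roch, $\chi(F\otimes H^j)/\rk F$ equals $j\mu_H(F)+\chi(F)/\rk F$ plus a term independent of $F$. Only finitely many pairs occur by (B), so for $j\gg0$ the comparison is equivalent to \eqref{eq:ends}.
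\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $j_+\gg j_-\gg0$, and take $L=H_+^{j_+}$ and an effective $C$ with $L(-C)=H_-^{j_-}$. For a critical $\FF$, the affine function $\Delta\mapsto\theta_\Delta(\FF)$ takes at $(0,0,\dots,0)$ the value of the left side of \eqref{eq:ends} for $(H_-,j_-)$. At $(1,0,\dots,0)$ it takes the corresponding value for $(H_+,j_+)$.

Choose a generic parameter $\Delta_0$ so close to $(0,0,\dots,0)$ that each of these finitely many functions which is nonzero there has the same sign at $\Delta_0$. Lemma \ref{lem:ends} then gives two implications:
\begin{itemize}
\item if $(E,\Gamma_\bullet)$ is $\Delta_0$-stable, then $E$ is $H_-$-semistable;
\item if $E$ is $H_-$-stable, then $(E,\Gamma_\bullet)$ is $\Delta_0$-stable for every full flag.
\end{itemize}
By the first, the universal family defines $h:M(\Delta_0,\cc)\to M(H_-,\cc)$.

The scheme $M^s(H_-,\cc)$ is the base of a principal bundle whose total space is open in a Quot-scheme \cite[Corollary 4.3.5]{HL}. So it has an \'etale cover $T$ carrying a family $E_T$ which is universal, up to line bundles, for $T$-schemes. By the second implication, the base change of $h$ to $T$ is the bundle of full flags in $\pi_*E_T$. The same argument applies to $H_+$ and a generic parameter $\Delta_J$ near $(1,0,\dots,0)$. This proves (iii).

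After a small perturbation of $\Delta_J$, the segment from $\Delta_0$ to $\Delta_J$ meets the walls one at a time. Choose $\Delta_1,\dots,\Delta_{J-1}$ on it between consecutive crossing points. Then Proposition \ref{prop:moduli} gives (i), and Proposition \ref{prop:blowup} gives (ii).
\end{proof}

\end{document}
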